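\documentclass[11pt]{article}
\usepackage{amsmath,latexsym,amsfonts,amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\iprod}[1]{\langle#1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}[1][Proof]{\par\noindent{\em #1.} }{$\quad\Box$\par\medskip}

\title{Sharp uniform-in-time error bounds for an $\alpha$-robust second-order scheme for subdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the averaged $L1$ scheme, a fractional analogue of the Crank--Nicolson method, for a diffusion equation with a Caputo derivative of order $\alpha\in(0,1)$. We prove a second-order error bound in the $L^\infty(L^2)$-norm that holds on every time mesh and has an absolute constant. The proof rests on a maximum principle for the residual of a discrete dual problem. For solutions that behave like $t^\sigma$ near $t=0$, and meshes with grading exponent $\gamma$, we obtain the convergence rate $\min(\gamma\sigma,2)$ for all $\gamma\ge1$ and $\sigma>0$. At $\gamma=2/\sigma$ a logarithmic factor is unavoidable if only three time derivatives are controlled, and it disappears if four are. Lower bounds show that the condition $\gamma\ge2/\sigma$ is necessary for second-order accuracy, even in the $L^2(L^2)$-norm. We also treat the Galerkin finite element discretization in space.
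\end{abstract}

\section{Introduction}
We consider the subdiffusion problem
\begin{equation}\label{pde}
\partial_t^\alpha u+\A u=f\quad\text{in $\Omega\times(0,T]$},\qquad u(0)=u_0,
\end{equation}
with $u=0$ on $\partial\Omega$. Here $\Omega\subset\mathbb R^d$, $d\le3$, is a convex polyhedron and $\A w=-\nabla\cdot(\kappa\nabla w)$, where $\kappa\in W^{1,\infty}(\Omega)$ has a positive lower bound. For $0<\alpha<1$, the Caputo derivative is
\[
\partial_t^\alpha v=\omega_{1-\alpha}*v',\qquad
\omega_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)},\qquad
(F*G)(t)=\int_0^tF(t-r)G(r)\,dr.
\]
Typically $u(t)-u_0$ behaves like $t^\sigma$ near $t=0$ for some $\sigma>0$, and this singularity is compensated by a graded mesh $t_n=(n\tau)^\gamma$.

Our subject is the scheme that seeks a continuous piecewise-linear function satisfying \eqref{pde} on average over each time step. It is the lowest-order case of the Petrov--Galerkin method of Mustapha, Abdallah and Furati~\cite{MAF}, who proved convergence of order $\tau^{(3-\alpha)/2}$. It is also known as the $L1^+$ or averaged $L1$ scheme~\cite{JLGZ,SZS}. For a single eigenmode it is the product trapezoidal rule for a first-kind equation of Abel type, a rule whose analysis on uniform meshes goes back to Weiss~\cite{Weiss} and Eggermont~\cite{Egg}.

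The weights of the scheme are not monotone in general. Shen, Zeng and Stynes~\cite{SZS} obtained second-order nodal error bounds on graded meshes, but their treatment of \eqref{pde} restricts the time step and, as reported in~\cite{HLX}, assumes $\alpha\ge(5-\sqrt{17})/2$. Zhou and Stynes~\cite{ZS} studied the sharpness of such bounds for the scalar equation $\partial_t^\alpha u=f$. Huang, Li and Xie~\cite{HLX} proved second-order convergence for an equation containing an additional term $u'$, for $\gamma\ge4$ and sufficiently small steps. For the $L2$ method, a similar lack of monotonicity has been overcome by recombining the weights, under conditions on the mesh~\cite{Kopteva,QWWY}.

The work closest to ours is that of Mustapha, McLean and Dick~\cite{MMD}. Using an implicit interpolant and a duality argument, they proved that the $L^2(L^2)$-norm of the error is at most $C\alpha^{-2}\tau^2$ provided
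\begin{equation}\label{old}
\sigma>\frac\alpha2\qquad\text{and}\qquad
\gamma>\max\Bigl\{\frac2\sigma,\frac{3-\alpha}{2\sigma-\alpha}\Bigr\}.
\end{equation}
Their computations indicated more: the rate $\min(\gamma\sigma,2)$ in the stronger $L^\infty(L^2)$-norm.

We prove that this is the correct rate for all $\alpha\in(0,1)$, $\sigma>0$ and $\gamma\ge1$, with no restriction on the step size. Apart from the critical case $\gamma=2/\sigma$, the result is a direct consequence of an estimate that holds on an arbitrary mesh and whose constant is independent of $\alpha$, $T$ and $\A$. Like~\cite{MMD}, we argue by duality. The new ingredient is that the residual of the discrete dual solution obeys a maximum principle, although the scheme itself does not.

Outline of the paper. Section~\ref{sec:scheme} defines the scheme and states the convergence results. The maximum principle is proved in Section~\ref{sec:max}. Section~\ref{sec:arb} derives the error bound on arbitrary meshes, and Section~\ref{sec:crit} removes the logarithm at the critical grading. Section~\ref{sec:fem} adds the spatial discretization, and Section~\ref{sec:lower} contains the lower bounds. An appendix supplies two derivative estimates that are uniform in $\alpha$.

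\section{Time-stepping scheme and main results}\label{sec:scheme}
We write $\iprod{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_2$ for the norm of $H^2(\Omega)$. Let $(\lambda_i,\phi_i)$ be the orthonormal eigensystem of $\A$, and put $\|w\|_{\dot H^\nu}=\|\A^{\nu/2}w\|$. With $J=(0,T)$ and $Q\subset J$, set
\[
\|w\|_Q=\sup_{t\in Q}\|w(t)\|,\qquad \|w\|_{L^2(J)}^2=\int_J\|w(t)\|^2\,dt.
\]
Throughout, $f\in L^1(J;L^2(\Omega))$ and $u\in W^{1,1}(J;L^2(\Omega))$. Both \eqref{pde} and the scheme below are understood coefficientwise in the basis $\phi_i$.

Let $0=t_0<t_1<\dots<t_N=T$ be any mesh, with $I_j=(t_{j-1},t_j)$ and $\tau_j=t_j-t_{j-1}$. The numerical solution $U$ is continuous, is linear in $t$ on each $I_j$, and satisfies
\begin{equation}\label{scheme}
\int_{I_j}(\partial_t^\alpha U+\A U)\,dt=\int_{I_j}f\,dt
\quad\text{for $1\le j\le N$},\qquad U(0)=u_0.
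\end{equation}
We put $U^j=U(t_j)$, and write $v_I$ for the piecewise-linear nodal interpolant of a function~$v$.

For $v\in C^3((0,T];L^2(\Omega))$, define $\E_n(v)=\sum_{j=1}^n\varepsilon_j(v)$, where
\begin{align*}
\varepsilon_1(v)&=\tau_1^2\|v''(t_1)\|+\int_{I_1}t^2\|v'''(t)\|\,dt,\\
\varepsilon_j(v)&=|\tau_j^2-\tau_{j-1}^2|\,\|v''(t_{j-1})\|+\tau_j^2\int_{I_j}\|v'''(t)\|\,dt
\quad\text{for $j\ge2$.}
\end{align*}
Terms of this kind appear in \cite[Lemma~3.2]{MMD} as a bound for an interpolation error. Our first theorem shows that they control the error of the scheme itself.

\begin{theorem}\label{thm:arb}
For every $\alpha\in(0,1)$, every mesh and $1\le n\le N$,
\begin{equation}\label{first}
\|u(t_n)-U^n\|\le\sum_{j=1}^n\inf_{b\in L^2(\Omega)}\int_{I_j}\|u'(t)-b\|\,dt.
\end{equation}
If also $u\in C^3((0,T];L^2(\Omega))$, then
\begin{equation}\label{second}
\|u-U\|_{(0,t_n)}\le\tfrac43\,\E_n(u).
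\end{equation}
\end{theorem}
The proof is given in Section~\ref{sec:arb}. Now consider the graded mesh
\begin{equation}\label{graded}
t_j=(j\tau)^\gamma,\qquad \tau=T^{1/\gamma}/N,\qquad\gamma\ge1,
\end{equation}
and the regularity assumption, with $\sigma>0$,
\begin{equation}\label{reg}
t^m\|u^{(m)}(t)\|\le Mt^\sigma\quad\text{for $0<t\le T$ and $1\le m\le m_0$,}
\end{equation}
where $u\in C^{m_0}((0,T];L^2(\Omega))$. The hypothesis of~\cite{MMD} is the case $m_0=3$. Unless stated otherwise, $C$ denotes a constant that depends only on $\gamma$ and $\sigma$. In particular, it does not depend on $\alpha$, $\A$ or~$N$. For $j\ge2$, the mesh \eqref{graded} satisfies
\begin{equation}\label{mesh}
t_j\le2^\gamma t_{j-1},\qquad t_j/j\le\tau_j\le\gamma t_j/j,\qquad
0\le\tau_j-\tau_{j-1}\le C\tau_j/j.
\end{equation}

\begin{theorem}\label{thm:graded}
Let $0<\alpha<1$, $\sigma>0$ and $\gamma\ge1$, and use the mesh \eqref{graded}.

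\noindent(i) If \eqref{reg} holds with $m_0=3$, then for $1\le n\le N$,
\begin{equation}\label{gradedbound}
\|u-U\|_{(0,t_n)}\le CM\tau^{\gamma\sigma}\sum_{j=1}^nj^{\gamma\sigma-3}
\le CM\times\begin{cases}
\tau^{\gamma\sigma},&\gamma<2/\sigma,\\
\tau^2(1+\log n),&\gamma=2/\sigma,\\
\tau^2t_n^{\sigma-2/\gamma},&\gamma>2/\sigma.
\end{cases}
\end{equation}
(ii) If $\gamma=2/\sigma$ and \eqref{reg} holds with $m_0=4$, then $\|u-U\|_J\le CM\tau^2$.
\end{theorem}
\begin{proof}
By \eqref{reg} and \eqref{mesh},
\begin{equation}\label{epsj}
\varepsilon_j(u)\le CMt_j^\sigma j^{-3}=CM\tau^{\gamma\sigma}j^{\gamma\sigma-3}\quad\text{for $j\ge1$,}
\end{equation}
so (i) follows from \eqref{second}. Part (ii) is proved in Section~\ref{sec:crit}.
\end{proof}

Theorem~\ref{thm:lowerA} shows that, under the hypothesis of (i), the bound \eqref{gradedbound} with $n=N$ is attained up to a constant in all three cases. For the homogeneous equation we can also replace \eqref{old} by a necessary and sufficient condition in terms of the data.

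\begin{corollary}\label{cor:iff}
Let $f=0$, $0<\nu\le2$ and $\sigma=\nu\alpha/2$, and use the mesh \eqref{graded}. Then, with $C=C(\gamma,\sigma,T)$,
\[
\|u-U\|_J\le C\tau^{\min(\gamma\sigma,2)}\|u_0\|_{\dot H^\nu}.
\]
The error is $O(\tau^2)$ for every $u_0\in\dot H^\nu$ if and only if $\gamma\ge2/\sigma$, whether it is measured by $\|\cdot\|_J$ or by $\|\cdot\|_{L^2(J)}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:app}(ii), \eqref{reg} holds with $m_0=4$ and $M$ an absolute multiple of $\|u_0\|_{\dot H^\nu}$. Apply Theorems \ref{thm:graded} and~\ref{thm:lowerB}.
\end{proof}

\section{A maximum principle for the dual residual}\label{sec:max}
We work with one eigenmode at a time. Fix $\lambda>0$, let $u$, $U$ and $f$ be scalar functions, and put
\[
k(t)=\omega_{1-\alpha}(t)+\lambda,\qquad K(t)=\int_0^tk(r)\,dr.
\]
Then \eqref{pde} and \eqref{scheme} become
\begin{equation}\label{scalar}
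k*u'=f-\lambda u_0,\qquad \int_{I_j}k*U'\,dt=\int_{I_j}(f-\lambda U^0)\,dt.
\end{equation}
The function $E_\alpha(-\lambda t^\alpha)$, where $E_\alpha$ is the Mittag-Leffler function, is completely monotone~\cite{Pollard}. Hence so is $\varphi(t)=-\lambda^{-1}\frac{d}{dt}E_\alpha(-\lambda t^\alpha)$. In particular, $\varphi$ is positive, convex and decreases to zero. Its Laplace transform is $(z^\alpha+\lambda)^{-1}$, so
\begin{equation}\label{sonine}
k*\varphi=1,\qquad \lambda\int_0^\infty\varphi\,dt=1.
\end{equation}

Fix $n$. Let $\Phi$ equal a constant $\Phi_j$ on $I_j$ for $j\le n$, and vanish for $t>t_n$. For $t\ge0$ put
\[
y(t)=\int_t^\infty k(r-t)\Phi(r)\,dr,\qquad \rho(t)=1-y(t).
\]
The \emph{discrete dual solution} $\Phi$ is determined by requiring that the residual $\rho$ satisfy
\begin{equation}\label{dual}
\int_{I_j}\rho\,dt=0\quad\text{for $1\le j\le n$.}
\end{equation}
This is a triangular system with nonzero diagonal. Since $U'$ and $\Phi$ are piecewise constant, \eqref{scalar} and \eqref{dual} give
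\begin{equation}\label{Un}
U^n-U^0=\int_0^{t_n}U'y\,dt=\int_0^{t_n}\Phi\,(k*U')\,dt=\int_0^{t_n}\Phi\,(f-\lambda U^0)\,dt.
\end{equation}
When $U^0=u_0$, the last integral equals $\int_0^{t_n}\Phi\,(k*u')\,dt=\int_0^{t_n}yu'\,dt$. Therefore
\begin{equation}\label{rep}
u(t_n)-U^n=\int_0^{t_n}\rho\,u'\,dt.
\end{equation}

To bound $\rho$, we introduce the nonnegative kernel
\[
P(x,r)=\int_0^xk(x-x')\,|\varphi'(x'+r)|\,dx'\quad\text{for $x,r>0$.}
\]
This is the overshoot density of a subordinator, and the identities in the next lemma are of a classical type; compare \cite[Chapter~III]{Bertoin}.

\begin{lemma}\label{lem:P}
For $x,a>0$,
\[
\int_0^\infty P(x,r)\,dr=1\qquad\text{and}\qquad k(x+a)=\int_0^aP(x,r)k(a-r)\,dr.
\]
\end{lemma}
\begin{proof}
The first integral equals $(k*\varphi)(x)=1$. Put $F(x)=\int_0^a|\varphi'(x+r)|k(a-r)\,dr$. Using \eqref{sonine} at the points $a$ and $x+a$, we find
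\[
(1*F)(x)=1-\int_0^a\varphi(x+r)k(a-r)\,dr=\int_0^xk(a+x-r)\varphi(r)\,dr.
\]
Convolving with $k$ and differentiating gives $(k*F)(x)=k(a+x)$, which is the second identity.
\end{proof}

The following inequality is the key to the whole analysis.

\begin{lemma}\label{lem:key}
Let $\ell>0$, and let $\bar K$ and $\bar P(r)$ be the averages of $K(x)$ and $P(x,r)$ over $0<x<\ell$. Then
\[
\int_0^\infty\Bigl|P(x,r)-\frac{K(x)}{\bar K}\bar P(r)\Bigr|\,dr\le1\quad\text{for $0<x\le\ell$.}
\]
\end{lemma}
\begin{proof}
Put $\beta=K(x)/\bar K$. Both $P(x,\cdot)$ and $\bar P$ have integral one, so the left-hand side equals $1+\beta-2\int_0^\infty\min(P(x,r),\beta\bar P(r))\,dr$. We must therefore show that
\begin{equation}\label{overlap}
\int_0^\infty\min\bigl(P(x,r),\beta\bar P(r)\bigr)\,dr\ge\beta/2.
\end{equation}
On $(0,\ell)$, the functions $k$ and $|\varphi'(\cdot+r)|$ are nonnegative and nonincreasing. Each is thus a positive superposition of indicator functions $\mathbf 1_{(0,b)}$ with $b\le\ell$.

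Suppose first that $x\le\ell/2$. Since $K$ is concave, it is log-concave, and so
\[
\frac{(k*\mathbf 1_{(0,b)})(x')}{K(x')}=1-\frac{K((x'-b)_+)}{K(x')}
\]
is nonincreasing in $x'$. The same is then true of $P(x',r)/K(x')$. Consequently, the function $Q(r)=\beta\ell^{-1}\int_x^\ell P(x',r)\,dx'$ satisfies
\[
Q(r)\le\beta\,\frac{P(x,r)}{K(x)}\,\frac1\ell\int_x^\ell K(x')\,dx'\le P(x,r).
\]
Clearly $Q\le\beta\bar P$, and $\int_0^\infty Q\,dr=\beta(1-x/\ell)\ge\beta/2$. This proves \eqref{overlap}.

Suppose next that $x\ge\ell/2$. We claim that $P(x,r)\le2\bar P(r)$. By superposition and scaling, it suffices to take $\ell=1$ and to show that $p(x)\le2\int_0^1p$ for
\[
p(x)=(\mathbf 1_{(0,a)}*\mathbf 1_{(0,b)})(x)=\min\{x,a,(a+b-x)_+\},\qquad 0<a\le b\le1.
\]
If $a+b\ge1$, this holds because $p$ is concave and nonnegative on $[0,1]$. Otherwise $\int_0^1p=ab$. If $b\ge\frac12$, then $p(x)\le a\le2ab$. If $b<\frac12$, then $p(x)\le(a+b-\frac12)_+\le2ab$, because
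\[
2ab-(a+b-\tfrac12)=\tfrac12(1-2a)(1-2b)\ge0.
\]
This proves the claim. Concavity of $K$ also gives $\beta\le2$. Hence the minimum in \eqref{overlap} is at least $\frac12\beta P(x,r)$, and \eqref{overlap} follows.
\end{proof}

\begin{theorem}\label{thm:max}
On every mesh, $|\rho(t)|\le1$ for $t\ge0$. Equivalently, $0\le y\le2$.
\end{theorem}
\begin{proof}
We have $\rho=1$ on $[t_n,\infty)$. Suppose that $|\rho|\le1$ on $[t_j,\infty)$, where $1\le j\le n$. For $0<x\le\tau_j$, Lemma~\ref{lem:P} and Fubini's theorem give
\begin{align*}
y(t_j-x)&=\Phi_jK(x)+\int_0^\infty k(x+a)\Phi(t_j+a)\,da\\
&=\Phi_jK(x)+\int_0^\infty P(x,r)y(t_j+r)\,dr.
\end{align*}
Thus $\rho(t_j-x)=\int_0^\infty P(x,r)\rho(t_j+r)\,dr-\Phi_jK(x)$. Averaging over $x$ and using \eqref{dual} determines $\Phi_j$. With $\ell=\tau_j$, we obtain
\[
\rho(t_j-x)=\int_0^\infty\Bigl(P(x,r)-\frac{K(x)}{\bar K}\bar P(r)\Bigr)\rho(t_j+r)\,dr.
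\]
By Lemma~\ref{lem:key}, $|\rho|\le1$ on $[t_{j-1},\infty)$. Backward induction on $j$ completes the proof.
\end{proof}

For an integrable function $G$, reversing the order of integration shows that
\begin{equation}\label{transfer}
\int_t^\infty(k*G)(r-t)\Phi(r)\,dr=\int_0^\infty G(r)y(t+r)\,dr.
\end{equation}
Taking $G=\lambda\varphi$, and then using \eqref{Un}, gives the following stability property.

\begin{corollary}\label{cor:stab}
We have $\bigl|1-\lambda\int_t^{t_n}\Phi\,dr\bigr|\le1$ for $0\le t\le t_n$. In particular, $|U^n|\le|U^0|$ when $f=0$.
\end{corollary}

\section{Errors on arbitrary time meshes}\label{sec:arb}
Theorem~\ref{thm:max} alone gives first-order accuracy. The second order comes from cancellation between neighbouring intervals. To expose it, we write $k$ as a superposition of exponentials,
\[
k(t)=\int_{[0,\infty)}e^{-st}\,d\mu(s),\qquad
d\mu=\lambda\delta_0+\frac{\sin\pi\alpha}{\pi}s^{\alpha-1}\,ds.
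\]
For a bounded function $c$ on $[0,\infty)$, define
\[
k_c(t)=\int c(s)e^{-st}\,d\mu(s),\qquad Z_c=\varphi*k_c,\qquad
Y_c(t)=\int_t^\infty k_c(r-t)\Phi(r)\,dr.
\]
These functions depend linearly on $c$, and $Y_c(t_n)=0$. We extend $Z_c$ by zero to $t\le0$. Let $\V$ be the space of absolutely continuous functions $c$ with $c(\infty)=0$ and finite norm
\[
|c|_\V=\int_0^\infty|c'(s)|\,ds.
\]
This norm is invariant under dilations and dominates $\sup|c|$.

The next proof adapts a standard comparison argument for first-kind Volterra equations; see \cite{GLS} for the general theory.

\begin{lemma}\label{lem:Y}
If $c\in\V$, then $Z_c$ is absolutely continuous on $\mathbb R$, and
\[
\int_0^\infty|Z_c'|\,dt\le|c|_\V,\qquad
Y_c(t)=\int_0^\infty Z_c'(r)y(t+r)\,dr,\qquad |Y_c(t)|\le2|c|_\V.
\]
\end{lemma}
\begin{proof}
By the Jordan decomposition, we may assume that $c$ is nonincreasing, so that $|c|_\V=c(0)$. The ratio $k_c/k$ takes values in $[0,c(0)]$. It tends to zero as $t\to0$, because $c(\infty)=0$ and $k(0+)=\infty$. It is nondecreasing, because
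\[
k_c'k-k_ck'=\frac12\iint\bigl(c(s)-c(\tilde s)\bigr)(\tilde s-s)e^{-(s+\tilde s)t}\,d\mu(s)\,d\mu(\tilde s)\ge0.
\]
By \eqref{sonine}, $0\le Z_c\le k_c/k$. Thus $Z_c(0+)=0$ and $Z_c\le c(0)$.

Fix $t>0$, and put $\theta=k_c(t)/k(t)$ and $F=k_c-\theta k$. Then $F\le0$ on $(0,t)$, $F\ge0$ on $(t,\infty)$, and $Z_c=\theta+\varphi*F$. For $\tilde t>t$, it follows that
\[
Z_c(\tilde t)-Z_c(t)=\int_0^t[\varphi(\tilde t-r)-\varphi(t-r)]F(r)\,dr+\int_t^{\tilde t}\varphi(\tilde t-r)F(r)\,dr\ge0.
\]
So $Z_c$ is continuous and nondecreasing. It is smooth on $(0,\infty)$, hence absolutely continuous, and $\int_0^\infty|Z_c'|\,dt\le c(0)$. Finally, $k*Z_c=1*k_c$ implies $k*Z_c'=k_c$. The remaining assertions follow from \eqref{transfer} and Theorem~\ref{thm:max}.
\end{proof}

For $0\le x\le1$ and $\zeta>0$, put
\begin{equation}\label{gdef}
\varpi(x,\zeta)=\frac{\zeta e^{x\zeta}}{e^\zeta-1},\qquad
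g(x,\zeta)=\frac1\zeta\Bigl(x-\frac{e^{x\zeta}-1}{e^\zeta-1}\Bigr),
\end{equation}
and extend both by continuity to $\zeta=0$. Note that $-\partial_x^2g=\varpi$, and that $g$ vanishes at $x=0$ and $x=1$.

\begin{lemma}\label{lem:cell}
If $j\le n$ and $v\in C^2(\overline{I_j})$, then
\[
\int_{I_j}\rho\,v'\,dt=Y_c(t_{j-1})-Y_c(t_j),\quad\text{where}\quad
c(s)=\tau_j^2\int_0^1v''(t_{j-1}+\tau_jx)\,g(x,s\tau_j)\,dx.
\]
\end{lemma}
\begin{proof}
Put $W_s(t)=\int_t^\infty e^{-s(r-t)}\Phi(r)\,dr$, so that
\begin{equation}\label{YW}
y=\int W_s\,d\mu(s),\qquad Y_c=\int c(s)W_s\,d\mu(s).
\end{equation}
These integrals converge absolutely, since $|W_s|\le\min(t_n,1/s)\max|\Phi|$. On $I_j$ we have $W_s'=sW_s-\Phi_j$, and hence $W_s''=sW_s'$. Therefore
\begin{equation}\label{Wprime}
\tau_jW_s'(t_{j-1}+\tau_jx)=\varpi(x,s\tau_j)\,[W_s(t_j)-W_s(t_{j-1})].
\end{equation}
The function $b=v_I-v$ vanishes at the endpoints of $I_j$. By \eqref{dual},
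\[
\int_{I_j}\rho\,v'\,dt=\int_{I_j}b'y\,dt=-\int\!\!\int_{I_j}b\,W_s'\,dt\,d\mu(s).
\]
Insert \eqref{Wprime}, and observe that two integrations by parts give
\[
\int_0^1b(t_{j-1}+\tau_jx)\varpi(x,s\tau_j)\,dx=c(s).
\]
The result now follows from \eqref{YW}.
\end{proof}

When $v''=1$, the function $c$ in Lemma~\ref{lem:cell} is
\[
q_j(s)=\frac{\frac12s\tau_j\coth(\frac12s\tau_j)-1}{s^2}=\sum_{m=1}^\infty\frac{2}{s^2+(2\pi m/\tau_j)^2},
\qquad q_j(0)=\frac{\tau_j^2}{12}.
\]
The terms of the series for $q_j-q_{j-1}$ have the form $2(b^2-a^2)/[(s^2+a^2)(s^2+b^2)]$, where the sign of $b^2-a^2$ does not depend on $m$. Thus both $q_j$ and $q_j-q_{j-1}$ are monotone in $s$, and
\begin{equation}\label{qnorm}
|q_j|_\V=\tfrac1{12}\tau_j^2,\qquad |q_j-q_{j-1}|_\V=\tfrac1{12}|\tau_j^2-\tau_{j-1}^2|.
\end{equation}

We now return to functions with values in $L^2(\Omega)$. Let $\rho_i$ be the residual for $\lambda=\lambda_i$, and define the linear map
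\[
e_n(v)=\sum_i\Bigl(\int_0^{t_n}\rho_i\,\iprod{v',\phi_i}\,dt\Bigr)\phi_i
\quad\text{for $v\in W^{1,1}(J;L^2(\Omega))$.}
\]
By \eqref{rep}, $u(t_n)-U^n=e_n(u)$.

\begin{lemma}\label{lem:en}
If also $v\in C^3((0,T];L^2(\Omega))$, then $\|e_n(v)\|\le\frac23\E_n(v)$.
\end{lemma}
\begin{proof}
First let $v$ be scalar. Put $a_j=v''(t_j)$ for $j\ge1$. On $I_j$, Taylor's formula reads $v'(t)=v'(t_j)+a_j(t-t_j)+\psi_j(t)$, where
\begin{equation}\label{taylor}
\psi_j(t)=\int_t^{t_j}(r-t)v'''(r)\,dr,\qquad
\int_{I_j}|\psi_j|\,dt\le\frac12\int_{I_j}(r-t_{j-1})^2|v'''(r)|\,dr.
\end{equation}
Apply Lemma~\ref{lem:cell} to the polynomial part and sum by parts, recalling that $Y_{q_n}(t_n)=0$. This yields
\begin{align*}
\int_0^{t_n}\rho\,v'\,dt&=\sum_{j=1}^n\int_{I_j}\rho\,\psi_j\,dt+\sum_{j=1}^na_j[Y_{q_j}(t_{j-1})-Y_{q_j}(t_j)]\\
&=\sum_{j=1}^n\int_{I_j}\rho\,\psi_j\,dt+a_1Y_{q_1}(0)\\
&\qquad+\sum_{j=2}^n\bigl[(a_j-a_{j-1})Y_{q_j}(t_{j-1})+a_{j-1}Y_{q_j-q_{j-1}}(t_{j-1})\bigr].
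\end{align*}
By Theorem~\ref{thm:max} and \eqref{taylor}, the first sum is at most $\frac12\E_n(v)$ in absolute value. By Lemma~\ref{lem:Y} and \eqref{qnorm}, the other terms contribute at most $\frac16\E_n(v)$. This scalar bound does not involve $\lambda$. We may therefore apply it to each coefficient $\iprod{v,\phi_i}$ and use Minkowski's inequality in $\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
By \eqref{dual}, we may subtract a constant from $u'$ on each $I_j$ in \eqref{rep}. Theorem~\ref{thm:max} and Minkowski's inequality then give \eqref{first}.

The Taylor expansion above also gives
\begin{equation}\label{interp}
\|u-u_I\|_{I_j}\le\tfrac18\tau_j^2\|u''(t_j)\|+\tfrac12\varepsilon_j(u).
\end{equation}
Since $\tau_j^2\|u''(t_j)\|-\tau_{j-1}^2\|u''(t_{j-1})\|\le\varepsilon_j(u)$ for $j\ge2$, we have $\tau_j^2\|u''(t_j)\|\le\E_j(u)$. So the right-hand side of \eqref{interp} is at most $\frac58\E_j(u)$. The function $u_I-U$ is piecewise linear, with nodal values $e_j(u)$. Hence \eqref{second} follows from Lemma~\ref{lem:en}, because $\frac23+\frac58<\frac43$.
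\end{proof}

\section{Errors at the critical mesh grading}\label{sec:crit}
When $\gamma\sigma=2$, each dyadic block of time steps contributes $O(\tau^2)$ to $\E_n(u)$, which produces the logarithm in \eqref{gradedbound}. We now show that, given one more derivative, the actual contribution of a block is small unless it lies near $0$ or near $t_n$.

\begin{lemma}\label{lem:block}
Consider the mesh \eqref{graded}, and integers $L\ge4$ and $n\ge8L$. Let $v\in C^4([0,T];L^2(\Omega))$ be supported in $[t_L,t_{4L}]$, with $\|v^{(m)}(t)\|\le M_0t_L^{-m}$ for $2\le m\le4$. Then
\[
\|e_n(v)\|\le C\,\frac{M_0}{L^2}\Bigl(\frac1L+\frac{t_L}{t_n}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $c_j$ be the function that Lemma~\ref{lem:cell} associates with $v$ and $I_j$, and put $d_j=c_{j+1}-c_j$. These functions do not depend on $\lambda$. We have $d_j=0$ unless $L\le j\le4L$, and $\sum_jd_j=0$. Set
\[
D_1=\sum_j|d_j|_\V,\qquad D_2=\sum_j|d_j-d_{j-1}|_\V,
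\]
where for vector-valued $c$ we interpret $|c|_\V$ as $\int_0^\infty\|c'(s)\|\,ds$.

\emph{Step 1.} We show that
\begin{equation}\label{D12}
D_1\le CM_0L^{-2},\qquad D_2\le CM_0L^{-3}.
\end{equation}
Let $\Theta=\zeta\partial_\zeta$. The function $g$ in \eqref{gdef} is smooth up to $\zeta=0$, and
\[
\zeta g(x,\zeta)=x-\frac{e^{-(1-x)\zeta}-e^{-\zeta}}{1-e^{-\zeta}}.
\]
Hence $|\Theta^mg|\le C\min(\zeta,1/\zeta)$ for $1\le m\le3$, uniformly in $x$, and $g\to0$ as $\zeta\to\infty$. It follows that
\[
|\Theta^mg(x,\cdot)|_\V=\int_0^\infty|\Theta^{m+1}g|\,\frac{d\zeta}{\zeta}\le C\quad\text{for $0\le m\le2$.}
\]
For real $\xi\in[L-1,4L+2]$, put $t(\xi)=(\xi\tau)^\gamma$, $\ell(\xi)=t(\xi)-t(\xi-1)$ and
\[
c(\xi,s)=\ell(\xi)^2\int_0^1v''\bigl(t(\xi-1)+x\ell(\xi)\bigr)\,g\bigl(x,s\ell(\xi)\bigr)\,dx,
\]
so that $c_j=c(j,\cdot)$. For $0\le m\le2$ we have
\[
|t^{(m)}(\xi-1)|\le Ct_LL^{-m},\qquad|\ell^{(m)}(\xi)|\le Ct_LL^{-m-1},\qquad \ell(\xi)\ge t_L/(CL).
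\]
Moreover, $\partial_\xi[g(x,s\ell)]=(\ell'/\ell)(\Theta g)(x,s\ell)$. The Leibniz rule and the dilation invariance of $|\cdot|_\V$ therefore give $|\partial_\xi^mc(\xi,\cdot)|_\V\le CM_0L^{-2-m}$ for $0\le m\le2$. Each of $D_1$ and $D_2$ has $O(L)$ nonzero terms, so \eqref{D12} follows.

It now suffices to prove, for scalar $v$ and uniformly in $\lambda$, that
\begin{equation}\label{goal}
\Bigl|\int_0^{t_n}\rho\,v'\,dt\Bigr|\le C\Bigl(D_2+\frac{D_1}L+\frac{t_L}{t_n}D_1\Bigr).
\end{equation}
Indeed, Minkowski's inequality transfers \eqref{goal} to the vector-valued case. By Lemma~\ref{lem:cell}, the integral in \eqref{goal} equals $\sum_jY_{d_j}(t_j)$.

\emph{Step 2.} We replace the nodal values in this sum by averages. Put
\[
\vartheta(\zeta)=\int_0^1x\varpi(x,\zeta)\,dx=\frac1{1-e^{-\zeta}}-\frac1\zeta,\qquad \vartheta_j(s)=\vartheta(s\tau_j).
\]
By \eqref{Wprime},
\[
W_s(t_j)-\frac1{\tau_j}\int_{I_j}W_s\,dt=\int_{I_j}\frac{t-t_{j-1}}{\tau_j}W_s'\,dt=\vartheta_j(s)[W_s(t_j)-W_s(t_{j-1})].
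\]
Multiplying by $d_j(s)$, integrating with respect to $\mu$ and summing by parts, we obtain
\[
\sum_jY_{d_j}(t_j)=S+\sum_jY_{\vartheta_jd_j-\vartheta_{j+1}d_{j+1}}(t_j),\qquad
S=\sum_j\frac1{\tau_j}\int_{I_j}Y_{d_j}(r)\,dr.
\]
The function $\vartheta$ increases from $\frac12$ to $1$, and $\Theta\vartheta\in\V$. Thus, for the relevant $j$,
\[
|\vartheta_{j+1}-\vartheta_j|_\V\le|\Theta\vartheta|_\V\log(\tau_{j+1}/\tau_j)\le C/L.
\]
By the product rule and Lemma~\ref{lem:Y}, we conclude that $|\sum_jY_{d_j}(t_j)-S|\le C(D_2+D_1/L)$.

\emph{Step 3.} By Lemma~\ref{lem:Y}, $S=\int_0^{t_n}y\,p\,dt=\int_0^{t_n}p\,dt-\int_0^{t_n}\rho\,p\,dt$, where
\begin{equation}\label{pdef}
p(t)=\sum_j\frac1{\tau_j}\int_{I_j}Z_{d_j}'(t-r)\,dr
=\sum_jZ_{d_j/\tau_j-d_{j-1}/\tau_{j-1}}(t-t_{j-1}).
\end{equation}
The second expression, Lemma~\ref{lem:Y} and \eqref{mesh} show that $p$ is absolutely continuous, with
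\[
\int_0^\infty|p'|\,dt\le C\tau_L^{-1}(D_2+D_1/L).
\]
For $t\ge t_{8L}\ge2t_{4L}$, the first expression and Lemma~\ref{lem:app}(i) give $|p'(t)|\le CD_1t^{-2}$. By \eqref{dual} and Theorem~\ref{thm:max}, $|\int_{I_i}\rho\,p\,dt|\le\tau_i\int_{I_i}|p'|\,dt$. Since $\tau_i\le C\tau_L$ for $i\le8L$, we deduce that
\[
\Bigl|\int_0^{t_n}\rho\,p\,dt\Bigr|\le C\Bigl(D_2+\frac{D_1}L\Bigr)+CD_1\sum_{i=8L+1}^n\frac{\tau_i^2}{t_{i-1}^2}
\le C\Bigl(D_2+\frac{D_1}L\Bigr).
\]
Finally, $\sum_jd_j=0$ implies
\[
\int_0^{t_n}p\,dt=\sum_j\frac1{\tau_j}\int_{I_j}\bigl[Z_{d_j}(t_n-r)-Z_{d_j}(t_n)\bigr]\,dr.
\]
Here $r\le t_{4L}\le t_n/2$, so Lemma~\ref{lem:app}(i) bounds this sum by $CD_1t_L/t_n$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}(ii)]
By \eqref{interp} and \eqref{epsj}, $\|u-u_I\|_J\le CM\tau^2$. It remains to bound $e_n(u)$, and by part~(i) we may assume $n\ge64$.

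Let $L_*$ be the largest power of two with $8L_*\le n$. Choose a smooth function $\chi$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\chi_L(t)=\chi(t^{1/\gamma}/(L\tau))$. With $w=u-u_0$, write
\[
w=\chi_4w+\sum_{L=4,8,\dots,L_*}(\chi_{2L}-\chi_L)w+(1-\chi_{2L_*})w.
\]
Since $\|w(t)\|\le Mt^\sigma/\sigma$, every piece satisfies \eqref{reg} with $M$ replaced by $CM$.

For the first piece, $\varepsilon_j$ vanishes when $j>8$. For the last piece, it vanishes when $j\le n/8$. By Lemma~\ref{lem:en} and \eqref{epsj}, each of these two pieces contributes at most $CM\tau^2$ to $\|e_n(u)\|$.

Lemma~\ref{lem:block} applies to the other pieces, with $M_0=CMt_L^\sigma=CML^2\tau^2$. Their total contribution is at most
\[
CM\tau^2\sum_{L=4,8,\dots,L_*}\bigl(L^{-1}+(L/n)^\gamma\bigr)\le CM\tau^2,
\]
which completes the proof.
\end{proof}

\section{The fully discrete scheme}\label{sec:fem}
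Let $V_h\subset H_0^1(\Omega)$ be the space of continuous piecewise-linear functions on a shape-regular triangulation with mesh size $h$. Let $P_h$ and $R_h$ be the $L^2$ and Ritz projections onto $V_h$. Define $\A_h:V_h\to V_h$ by $\iprod{\A_hv,w}=\iprod{\kappa\nabla v,\nabla w}$ for $v,w\in V_h$. The fully discrete solution $U_h$ satisfies \eqref{scheme} with $\A$, $f$ and $u_0$ replaced by $\A_h$, $P_hf$ and $R_hu_0$. We use the standard estimate
\[
\|w-R_hw\|\le C_Rh^2\|w\|_2\quad\text{for $w\in H^2(\Omega)\cap H_0^1(\Omega)$,}
\]
where $C_R$ depends only on $\Omega$, $\kappa$ and the shape regularity.

\begin{theorem}\label{thm:fem}
Let $u\in W^{1,1}(J;H^2(\Omega)\cap H_0^1(\Omega))\cap C^3((0,T];L^2(\Omega))$. On every time mesh,
\[
\|u-U_h\|_J\le\tfrac43\E_N(u)+2C_Rh^2\Bigl(\|u_0\|_2+\int_0^T\|u'\|_2\,dt\Bigr).
\]
Under the hypotheses of Theorem~\ref{thm:graded}(ii), the first term may be replaced by $CM\tau^2$.
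\end{theorem}
\begin{proof}
Put $w=P_hu$ and $\delta=R_hu-P_hu$. Then $P_hf=\partial_t^\alpha w+\A_h(w+\delta)$ and $U_h^0=w(0)+\delta(0)$. Consider the coefficients of these functions with respect to an eigenfunction of $\A_h$ with eigenvalue $\lambda$, keeping the same symbols. They satisfy $f-\lambda U_h^0=k*w'+\lambda*\delta'$, so \eqref{Un} gives
\[
(w+\delta)(t_n)-U_h^n=\int_0^{t_n}\rho\,w'\,dt+\int_0^{t_n}\Bigl(1-\lambda\int_t^{t_n}\Phi\,dr\Bigr)\delta'(t)\,dt.
\]
The estimates of Sections \ref{sec:arb} and~\ref{sec:crit} are uniform in $\lambda$, and $P_h$ is a contraction. Hence the first term contributes at most $\frac23\E_n(u)$ to $\|R_hu(t_n)-U_h^n\|$, or at most $CM\tau^2$ in the critical case. By Corollary~\ref{cor:stab}, the second term contributes at most
\[
\int_0^{t_n}\|P_h(R_hu'-u')\|\,dt\le C_Rh^2\int_0^{t_n}\|u'\|_2\,dt.
\]
Adding the Ritz error at the nodes and the interpolation error \eqref{interp} completes the proof.
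\end{proof}

The corresponding $L^2(L^2)$ result in~\cite{MMD} assumes \eqref{old} together with $\|u'\|_2+t\|u''\|_2\le Ct^{\upsilon-1}$, $\upsilon>\alpha/2$ and $\gamma>1/\upsilon$. Here the spatial regularity places no condition on the time mesh.

\section{Lower bounds}\label{sec:lower}
In this section the mesh is \eqref{graded} with $N\ge2$. Both examples exploit the weak damping of high eigenmodes. The first uses the alternating sum that arises from the implicit interpolant of \cite[Lemma~3.1]{MMD}.

\begin{theorem}\label{thm:lowerA}
There is $c_0=c_0(\gamma,\sigma,T)>0$ with the following property. For every $\alpha$ and $N$, some solution of \eqref{pde} satisfies \eqref{reg} with $M=1$ and $m_0=3$, and
\[
\min\bigl\{\|u(T)-U^N\|,\ \|u-U\|_{L^2(J)}\bigr\}\ge c_0\tau^{\gamma\sigma}\sum_{j=1}^Nj^{\gamma\sigma-3}.
\]
\end{theorem}
\begin{proof}
Fix $b\in C_c^\infty(0,1)$ with $\int_0^1b\,dx=1$, and put $m=\lfloor N/2\rfloor$ and
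\[
v(t)=\sum_{j=1}^m(-1)^jt_j^\sigma j^{-3}\,b\Bigl(\frac{t-t_{j-1}}{\tau_j}\Bigr).
\]
Since $t_j/\tau_j\le j$, the function $u=v\phi_i$ satisfies \eqref{reg} with $m_0=3$ and $M\le C$. It solves \eqref{pde} with $u_0=0$ and $f=\partial_t^\alpha u+\A u$.

Divide \eqref{scheme} by $\lambda_i$ and let $i\to\infty$, keeping the mesh fixed. Then $\iprod{U,\phi_i}$ converges to the continuous piecewise-linear function $\widehat v$ that vanishes at $0$ and has the same average as $v$ on every $I_j$. From $\widehat v(t_j)+\widehat v(t_{j-1})=2\tau_j^{-1}\int_{I_j}v\,dt$ we get
\[
\widehat v(t_n)=(-1)^nB\quad\text{for $n\ge m$,}\qquad B=2\tau^{\gamma\sigma}\sum_{j=1}^mj^{\gamma\sigma-3}.
\]
On $[t_m,T]$, an interval of length at least $T/2$, we have $v=0$. So the two errors have limits at least $B$ and $B\sqrt{T/6}$, respectively. The sums over $j\le m$ and $j\le N$ are comparable. It remains to take $i$ large and to normalize $u$.
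\end{proof}

The solution in Theorem~\ref{thm:lowerA} depends on $N$, and its source term is large. The next result shows that the threshold $\gamma=2/\sigma$ persists for a fixed solution with $f=0$.

\begin{theorem}\label{thm:lowerB}
Let $f=0$, $0<\nu\le2$, $\sigma=\nu\alpha/2$ and $1\le\gamma<2/\sigma$. There is $u_0\in\dot H^\nu$ such that $\sup_N\tau^{-2}\|u-U\|_{L^2(J)}=\infty$.
\end{theorem}
\begin{proof}
In this proof, constants may depend on everything except $N$. Put $\Lambda=20\sum_{j=1}^N\tau_j^{-\alpha}$. Since $\lambda_i$ is comparable to $i^{2/d}$, there is an eigenvalue $\lambda=\lambda_i$ in $[\Lambda,C\Lambda]$.

Consider the scalar problem with initial value $1$. By Corollary~\ref{cor:stab}, $|U|\le1$. Since $\omega_{1-\alpha}$ is decreasing and $|U-1|\le2$,
\[
\Bigl|\int_{I_j}\partial_t^\alpha U\,dt\Bigr|=\Bigl|\bigl[\omega_{1-\alpha}*(U-1)\bigr]_{t_{j-1}}^{t_j}\Bigr|
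\le4\omega_{2-\alpha}(\tau_j)\le5\tau_j^{1-\alpha}.
\]
The scheme therefore gives $|U^j+U^{j-1}|\le10\tau_j^{-\alpha}/\lambda$, and so $(-1)^jU^j\ge\frac12$ for all $j$. It follows that $U\le-\frac14$ on at least one sixth of each $I_j$, whereas the exact solution is positive.

Thus, for $u_0=\lambda^{-\nu/2}\phi_i$, which has unit norm in $\dot H^\nu$,
\[
\|u-U\|_{L^2(J)}\ge\tfrac14\sqrt{T/6}\,\lambda^{-\nu/2}.
\]
Since $\tau_j\ge\tau^\gamma j^{\gamma-1}$, we have $\lambda\le CN^{\max(\gamma\alpha,1+\alpha)}\log N$. Moreover,
\[
\tfrac12\nu\max(\gamma\alpha,1+\alpha)=\max\bigl(\gamma\sigma,\tfrac12\nu(1+\alpha)\bigr)<2.
\]
Hence the bounded linear maps $u_0\mapsto\tau^{-2}(u-U)$, from $\dot H^\nu$ to $L^2(J;L^2(\Omega))$, have norms tending to infinity with $N$. The uniform boundedness principle gives the result.
\end{proof}

\section{Appendix: Two $\alpha$-robust derivative estimates}
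The following bounds were used in Lemma~\ref{lem:block} and Corollary~\ref{cor:iff}. The second is well known~\cite{McLean}; we include its proof to confirm that the constant is uniform in $\alpha$.

\begin{lemma}\label{lem:app}
There is an absolute constant $C$ such that, for $0<\alpha<1$, $\lambda>0$, $t>0$ and $1\le m\le4$:

\noindent(i) $t^m|Z_c^{(m)}(t)|\le C|c|_\V$ for $c\in\V$;

\noindent(ii) $t^m|\partial_t^mE_\alpha(-\lambda t^\alpha)|\le C(\lambda t^\alpha)^{\nu/2}$ for $0\le\nu\le2$.
\end{lemma}
\begin{proof}
Let $\Sigma=\{z\ne0:|\arg z|\le3\pi/4\}$. Suppose that the Laplace transform $\widehat F$ of a function $F$ extends analytically to $\Sigma$, with $|\widehat F(z)|\le B|z|^{-1-\beta}$ for some $0\le\beta\le1$. Let $\Gamma_t$ consist of the arc $|z|=1/t$ in $\Sigma$ and the parts of the two boundary rays with $|z|\ge1/t$. Then
\[
t^m|F^{(m)}(t)|=\Bigl|\frac{t^m}{2\pi i}\int_{\Gamma_t}z^me^{zt}\widehat F(z)\,dz\Bigr|\le CBt^\beta.
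\]

For (i), we have $\widehat Z_c=\widehat{k_c}/(z\widehat k)$, where $\widehat{k_c}(z)=\int c(s)(z+s)^{-1}\,d\mu(s)$. For fixed $z\in\Sigma$, the numbers $(z+s)^{-1}$ with $s\ge0$ lie in a sector of opening $3\pi/4$. Hence
\[
|\widehat k(z)|\ge\cos(3\pi/8)\int\frac{d\mu(s)}{|z+s|},
\]
and $|\widehat Z_c(z)|\le C|z|^{-1}\sup|c|$. We take $\beta=0$.

For (ii), the transform of $1-E_\alpha(-\lambda t^\alpha)$ is $\lambda z^{-1}(z^\alpha+\lambda)^{-1}$. On $\Sigma$ we have $|z^\alpha+\lambda|\ge\cos(3\pi/8)(|z|^\alpha+\lambda)$. The transform is therefore bounded by $C\lambda^{\nu/2}|z|^{-1-\nu\alpha/2}$, and we take $\beta=\nu\alpha/2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bertoin} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{Egg} P. P. B. Eggermont, A new analysis of the trapezoidal-discretization method for the numerical solution of Abel-type integral equations, \emph{J. Integral Equations} 3 (1981), 317--332.
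\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.
\bibitem{HLX} L. Huang, L. Li and P. Xie, Second-order $H^1$-norm error analysis for time-fractional advection-dispersion equations based on the fast averaged L1 method, arXiv:2606.22083, 2026.
\bibitem{JLGZ} B. Ji, H.-L. Liao, Y. Gong and L. Zhang, Adaptive second-order Crank--Nicolson time-stepping schemes for time-fractional molecular beam epitaxial growth models, \emph{SIAM J. Sci. Comput.} 42 (2020), B738--B760.
\bibitem{Kopteva} N. Kopteva, Error analysis of an L2-type method on graded meshes for a fractional-order parabolic problem, \emph{Math. Comp.} 90 (2021), 19--40.
\bibitem{McLean} W. McLean, Regularity of solutions to a time-fractional diffusion equation, \emph{ANZIAM J.} 52 (2010), 123--138.
\bibitem{MAF} K. Mustapha, B. Abdallah and K. M. Furati, A discontinuous Petrov--Galerkin method for time-fractional diffusion equations, \emph{SIAM J. Numer. Anal.} 52 (2014), 2512--2529.
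\bibitem{MMD} K. Mustapha, W. McLean and J. Dick, An $\alpha$-robust and second-order accurate scheme for a subdiffusion equation, arXiv:2401.04946, 2024.
\bibitem{Pollard} H. Pollard, The completely monotonic character of the Mittag-Leffler function $E_a(-x)$, \emph{Bull. Amer. Math. Soc.} 54 (1948), 1115--1116.
\bibitem{QWWY} C. Quan, S. Wang, S. Wang and J. Yang, Coefficient recombination and error estimates for the L2 method for subdiffusion on nonuniform meshes, arXiv:2610.39642, 2026.
\bibitem{SZS} J. Shen, F. Zeng and M. Stynes, Second-order error analysis of the averaged L1 scheme $\overline{\rm L1}$ for time-fractional initial-value and subdiffusion problems, \emph{Sci. China Math.} 67 (2024), 1641--1664.
\bibitem{Weiss} R. Weiss, Product integration for the generalized Abel equation, \emph{Math. Comp.} 26 (1972), 177--190.
\bibitem{ZS} Y. Zhou and M. Stynes, Optimal convergence rates in time-fractional discretisations: the L1, $\overline{\rm L1}$ and Alikhanov schemes, \emph{East Asian J. Appl. Math.} 12 (2022), 503--520.
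\end{thebibliography}
\end{document}
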